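\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nhott}{$\natural$HoTT}

\title{Strict Models of Synthetic Spectra \\ in All Bireflective $\infty$-Toposes}
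\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riley, Finster and Licata extended homotopy type theory by a modality $\natural$ that is both a monad and a comonad, and proved their rules sound and complete for categories with families with a bireflector. They left open the construction of the intended model, in parametrised spectra. We construct a strict model in every $\infty$-topos with a bireflective subcategory. It has cumulative univalent universes, each closed under $\natural$ and under a class of recursive higher inductive types that includes pushouts, W-types, truncations and localisations. We then determine which of these models satisfy the two axioms of synthetic stable homotopy theory. The first axiom holds exactly when the reduced objects over every base form a stable $\infty$-category. Both hold exactly when the topos is the tangent $\infty$-topos of its modal objects and the synthetic sphere is the sphere spectrum. In particular the two axioms are consistent.
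\end{abstract}

\tableofcontents

\section*{Introduction}

A synthetic theory says something about classical objects only once it has a model in them. The theory of synthetic spectra in~\cite{RFL} is meant to describe the $\infty$-topos of parametrised spectra. Its modality $\natural$ sends a family of spectra to the zero family on the same base. Spaces appear as the \emph{modal} types, for which $A\to\natural A$ is an equivalence, and spectra as the \emph{reduced} types, for which $\natural A$ is contractible. Axiom~S identifies wedges of reduced types with products. Axiom~N, stated relative to a chosen reduced type $\sph$, identifies reduced types with sequential spectra.

The main metatheorem of~\cite{RFL} is soundness and completeness of the rules for \emph{categories with families with a bireflector} (CwBs). Apart from the syntax, the only strict examples given there have the identity as their modality, and these do not model Axiom~N unless they are trivial. Building a CwB from parametrised spectra, or even from parametrised pointed spaces, is listed as future work.

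There are two obstacles. A CwB needs a section--retraction pair that is strictly natural in the context, whereas an $\infty$-topos provides one only up to coherent homotopy. Also, the theory forms wedges, suspensions and sequential colimits inside its universes, and the universes that Shulman constructs in an arbitrary $\infty$-topos~\cite{Shu19} are not shown there to be closed under such types. We remove both obstacles. Write \nhott{} for the type theory, without the two axioms; its models are specified in Definition~\ref{def:model}. Throughout, $\infty$-toposes are Grothendieck, and we assume that there are arbitrarily large inaccessible cardinals.

\begin{mainthm}\label{thm:A}
Let $\E$ be an $\infty$-topos with a bireflective subcategory $\B$. Then $\E$ is presented by a model category that is the category of contexts of a model of \nhott{}, in which $\natural$ presents the bireflection onto $\B$. The model has a cumulative sequence of univalent universes, each closed under $\Pi$, $\Sigma$, identity types, $\natural$, and the higher inductive types of Definition~\ref{def:hit}.
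\end{mainthm}

The hypothesis cannot be weakened: a strict bireflector on a presentation always induces a bireflective subcategory (Lemma~\ref{lem:idem}). For $X\in\B$, let $\R_X$ be the $\infty$-category of maps $E\to X$ inverted by $\natural$.

\begin{mainthm}\label{thm:B}
Let $(\E,\B)$ be as above, and let $\sph\in\R_1$.
\begin{enumerate}
\item Axiom S holds if and only if every $\R_X$ is stable.
\item Axioms S and N both hold if and only if there is an equivalence over $\B$ between $\E$ and the tangent $\infty$-topos $T\B$ that sends $\sph$ to the sphere spectrum.
\end{enumerate}
\end{mainthm}

Taking $\B$ to be spaces gives the intended model, and shows that the axioms characterise it among toposes whose modal objects are spaces.

In Section~\ref{sec:biref} we strictify the modality. The idea is to present $\E$ on a site whose objects are strict retractions. Once $\natural$ is a strict retract of the identity, it preserves fibrations, weak equivalences and smallness for free. In Section~\ref{sec:hits} we build higher inductive types with small fibres, using a fibrant replacement that commutes with pullback. Section~\ref{sec:sem} assembles the model, and Sections~\ref{sec:stab} and~\ref{sec:norm} treat the axioms.

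\paragraph{Related work.}
We rely on Shulman's universes~\cite{Shu19}. The relation between bireflections and natural idempotents of ordinary categories is due to Johnstone~\cite{Joh} and Freyd et al.~\cite{Bir}. Shulman's semantics of multimodal type theory~\cite{Shu23} begins with a diagram of ordinary categories, so does not address the strictification needed here. Constructive models over the walking retraction appear in~\cite{CRS}. Riley~\cite{Ril} extends the type theory by linear connectives, and Sati and Schreiber~\cite{SS} construct model categories of linear local systems as a candidate semantics for part of that extension. That parametrised spectra form an $\infty$-topos is due to Biedermann, Joyal and Rezk; Hoyois~\cite{Hoy} proves this for families in any presentable stable $\infty$-category.

Our signatures for higher inductive types are a version of the cell monads of Lumsdaine and Shulman~\cite{LS}. Closure of universes under these types is posed as an open problem in~\cite{LS,Shu19}, and is reported as work in progress in~\cite{RFL}. We know of no published proof for arbitrary $\infty$-toposes, so we give one. Its guiding idea, to add only fibrewise fillers and deduce fibrancy afterwards, is that of Coquand, Huber and M\"ortberg for cubical sets~\cite{CHM}; see~\cite{CRS,CHS} for cubical sheaf models. We use Rezk's sharp maps~\cite{Rez} in place of cubical transport, and a transfinite construction in the manner of Kelly~\cite{Kel}. Interpreting rules in generic contexts is Voevodsky's method~\cite{KL}, and obtaining cumulativity by realignment is also standard~\cite{GSS}.

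\part{Models}

\section{Bireflective Toposes}\label{sec:biref}

\begin{definition}
A full replete subcategory $\B$ of an $\infty$-topos $\E$ is \emph{bireflective} if its inclusion has a left adjoint $\natural$ and a right adjoint $\flat$, and the composite $\flat X\to X\to\natural X$ of counit and unit is an equivalence for all $X$.
\end{definition}

We identify $\flat$ with $\natural$. Both $\natural$ and the inclusion preserve all limits and colimits, and $\B$ is an $\infty$-topos.

\subsection{Natural Idempotents}

By a \emph{standard model topos} we mean a left exact left Bousfield localisation $\M$ of the injective model structure on simplicial presheaves over a small simplicial category $C$. It is combinatorial, simplicial and proper, and its cofibrations are the monomorphisms. Its underlying category is the category of presheaves on the objects $C(-,c)\times\Delta^n$, which we call \emph{representable}.

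We write $X_T$ for the pullback of $X\to\Gamma$ along $T\to\Gamma$, and $|X|$ for the total number of elements of a presheaf. For an inaccessible $\kappa$ larger than the category of representables, a map $X\to\Gamma$ is \emph{$\kappa$-small} if $|X_T|<\kappa$ for all representable $T\to\Gamma$. We use the following form of Shulman's theorem.

\begin{theorem}[{\cite[Sections 5, 6, 8 and 10]{Shu19}}]\label{thm:shulman}
Let $\M$ be a standard model topos. For every sufficiently large inaccessible $\kappa$ there is a univalent $\kappa$-small fibration $\pi:\widetilde U\to U$ with $U$ fibrant and with the \emph{realignment} property: if $X\to\Gamma$ is a $\kappa$-small fibration and $\Gamma'\subseteq\Gamma$, then every pullback square from $X_{\Gamma'}\to\Gamma'$ to $\pi$ extends to one from $X\to\Gamma$.
\end{theorem}

A \emph{natural idempotent} on $\M$ is a natural transformation $e:\id\to\id$ with $ee=e$. Splitting it gives a functor $N$ and natural maps
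\[ X\xrightarrow{\eta}NX\xrightarrow{\varepsilon}X,\qquad \varepsilon\eta=e,\quad \eta\varepsilon=\id. \]

\begin{lemma}\label{lem:idem}
The functor $N$ preserves limits, monomorphisms, fibrations, weak equivalences and $\kappa$-small maps. In the $\infty$-topos presented by $\M$, the essential image of $N$ is bireflective, with unit $\eta$ and counit $\varepsilon$.
\end{lemma}
\begin{proof}
Each $Nf$ is a retract of $f$, and the four classes of maps are closed under retracts. The comparison map $N\lim X_i\to\lim NX_i$ is a retract of the identity of $\lim X_i$, so is invertible.

In particular $N,\eta,\varepsilon$ descend to the $\infty$-category. Naturality gives $\varepsilon e_{NX}=e_X\varepsilon=\varepsilon$, so $e_{NX}=\id$. Also $N(e_X)=\eta e_X\varepsilon=\id$. Hence $\eta_{NX}$, $\varepsilon_{NX}$, $N\eta_X$ and $N\varepsilon_X$ are invertible. By~\cite[Proposition 5.2.7.4]{HTT} and its dual, $\eta$ is a reflection and $\varepsilon$ a coreflection onto the image of $N$. Their composite $\eta\varepsilon$ is the identity.
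\end{proof}

\subsection{Strictification}

\begin{theorem}\label{thm:strict}
Every bireflective pair $(\E,\B)$ arises as in Lemma~\ref{lem:idem} from a standard model topos with a natural idempotent.
\end{theorem}
\begin{proof}
Choose a simplicial model category presenting $\E$. Call a diagram
\[ x=(x_0\xrightarrow{s}x_1\xrightarrow{r}x_0),\qquad rs=\id, \]
in it a \emph{good retraction} if $x_0$ is fibrant, cofibrant and lies in $\B$, the map $s$ is a cofibration, $r$ is a fibration, and $\natural r$ is an equivalence. Then $\natural s$ is an equivalence too. Good retractions form a simplicial category, in which $\Hom(x,y)$ consists of the pairs $(f_0,f_1)$ commuting strictly with $s$ and $r$.

\emph{Every $X\in\E$ is equivalent to some $x_1$.} Represent the unit $X\to\natural X$ by a fibration $X'\to x_0$ between fibrant and cofibrant objects. The counit gives it a section up to homotopy, and hence a strict section. Factor that section as a cofibration $x_0\to x_1$ followed by an acyclic fibration $x_1\to X'$.

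\emph{The map $\Hom(x,y)\to\Map(x_1,y_1)$ is a weak equivalence of Kan complexes.} Put
\[ Q=\Map(x_0,y_1)\times_{\Map(x_0,y_0)}\Map(x_1,y_0). \]
The map $\Map(x_1,y_1)\to Q$ sending $f$ to $(fs,rf)$ is a Kan fibration. Its pullback along
\[ \sigma:\Map(x_0,y_0)\to Q,\qquad g\mapsto(sg,gr), \]
is $\Hom(x,y)$. Both maps in the cospan defining $Q$ are acyclic fibrations. For the first, this is because $x_0\in\B$ and the coreflection inverts $r$. For the second, it is because $y_0\in\B$ and the reflection inverts $s$. So $\sigma$ is a section of an acyclic fibration, hence a weak equivalence. The claim follows from right properness of simplicial sets.

For a suitable regular $\tau$, the restricted Yoneda embedding exhibits $\E$ as an accessible left exact localisation of presheaves on its $\tau$-compact objects $\E^\tau$~\cite[proof of Proposition 6.1.5.3]{HTT}. Since $\natural X$ is a retract of $X$, the subcategory $\E^\tau$ is closed under $\natural$. Choose a good retraction $x$ for each equivalence class in $\E^\tau$. Let $C$ be the full simplicial subcategory on these and on the constant retractions $x^\circ=(x_0=x_0=x_0)$. By the two claims, $C$ presents $\E^\tau$. Hence $\E$ is presented by a standard model topos $\M$ over $C$, with $X$ corresponding to $x\mapsto\Map(x_1,X)$~\cite[Proposition 4.2.4.4 and Section A.3.7]{HTT}.

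The endomorphisms $e_x=(\id,sr)$ are idempotent and simplicially natural, since $f_1sr=sf_0r=srf_1$. Thus $e_F(x)=F(e_x)$ is a natural idempotent on $\M$. Its splitting is $NF(x)=F(x^\circ)$, with $\varepsilon$ induced by $(\id,r):x\to x^\circ$.

It remains to identify the image of $N$. Let $F$ be fibrant and represent $X$. Then $NF$ is fibrant, so $\varepsilon_F$ is a weak equivalence exactly when it is so levelwise. This says that $\Map(\natural Z,X)\to\Map(Z,X)$ is an equivalence for all $Z\in\E^\tau$. In view of the equivalences
\[ \Map(\natural Z,X)\xleftarrow{\ \simeq\ }\Map(\natural Z,\flat X)\xrightarrow{\ \simeq\ }\Map(Z,\flat X), \]
it says that $\flat X\to X$ is an equivalence, that is, $X\in\B$.
\end{proof}

\section{Higher Inductive Types}\label{sec:hits}

In this section $\M$ is any standard model topos; the modality plays no role. Ordinary fibrant replacement neither commutes with pullback nor preserves small fibres. We show that for sharp maps there is a replacement that does both.

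\subsection{Sharp Maps}

A map $X\to\Gamma$ is \emph{sharp} if $X_{T'}\to X_T$ is a weak equivalence for every weak equivalence $T'\to T$ over $\Gamma$. A map $X\to Y$ over $\Gamma$ is a \emph{universal equivalence} if $X_T\to Y_T$ is a weak equivalence for every $T\to\Gamma$. A \emph{universal acyclic inclusion} is a universal equivalence that is a monomorphism.

\begin{lemma}\label{lem:sharp}
\begin{enumerate}
\item Fibrations are sharp. Sharp maps are closed under pullback and composition. Sharp objects over $\Gamma$ are closed under coproducts, products with simplicial sets, pushouts along monomorphisms, and unions of chains.
\item A weak equivalence between sharp objects over $\Gamma$ is universal. An object universally equivalent to a sharp one is sharp.
\item If $B\to A$ is sharp, dependent product along it preserves fibrations.
\item Let $K\to L$ be a universal acyclic inclusion over $A$, and let $D\subseteq P$ be objects over $A$. Then $K_P\cup L_D\to L_P$ is a universal acyclic inclusion over $P$.
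\item A map $X\to Y$ over $\Gamma$ is a universal equivalence if $X_T\to Y_T$ is a weak equivalence for all representable $T\to\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim is right properness, and the second follows from the definition. The listed constructions commute with pullback and are homotopy colimits.

(2) Factor $T\to\Gamma$ as a weak equivalence $T\to T'$ followed by a fibration. Then $X_{T'}\to Y_{T'}$ is a weak equivalence by right properness, and $X_T\to X_{T'}$ and $Y_T\to Y_{T'}$ are so by sharpness. Both claims now follow by two-out-of-three.

(3) The left adjoint preserves monomorphisms and weak equivalences.

(4) The map $K_P\to K_P\cup L_D$ is a pushout of $K_D\to L_D$. Apply two-out-of-three, after any base change.

(5) For arbitrary $T\to\Gamma$, consider the simplicial object over $T$
\[ Z_n=\coprod_{T_0\to\dots\to T_n\to T}T_0,\qquad T_i\text{ representable}. \]
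For $t:S\to T$ with $S$ representable, the fibre of $Z_\bullet(S)$ over $t$ is the nerve of the category of factorisations of $t$ through a representable. This category has an initial object. By the realisation lemma for bisimplicial sets, the realisation of $X\times_\Gamma Z_\bullet$ therefore maps to $X_T$ by a levelwise weak equivalence, and likewise for $Y$. Each $X\times_\Gamma Z_n\to Y\times_\Gamma Z_n$ is a coproduct of weak equivalences. Every simplicial object of $\M$ is Reedy cofibrant, so the map on realisations is a weak equivalence.
\end{proof}

\subsection{Signatures}

\begin{definition}
A \emph{signature} over $\Gamma$ is a finite list of constructors. We define signatures together with their \emph{algebras} over each $T\to\Gamma$. An algebra for the empty list is an object over $T$. A further \emph{constructor} consists of:
\begin{itemize}
\item maps $B\to A\to\Gamma$, for which we put $PX=\sum_{a:A_T}X^{B_a}$ when $X$ lies over $T$;
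\item an inclusion $K\subseteq L$ over $A$;
\item for each algebra $X$ over $T$ for the preceding constructors, a \emph{boundary} $\partial_X:PX\times_AK\to X$ over $T$, natural in homomorphisms and compatible with base change.
\end{itemize}
An algebra for the longer list is such an $X$ with a map $c:PX\times_AL\to X$ over $T$ extending $\partial_X$. Homomorphisms preserve these maps strictly. The signature is \emph{sharp}, or \emph{$\kappa$-small}, if all the maps $A\to\Gamma$ and $B,K,L\to A$ are.
\end{definition}

Here $A$ holds the non-recursive arguments and $B$ is the arity of the recursive ones. A point constructor has shape $A\times(\emptyset\subseteq\Delta^0)$, and a path constructor has shape $A\times(\partial\Delta^1\subseteq\Delta^1)$.

An inclusion $K_*\subseteq L_*$ over an object $W$ determines a \emph{filling constructor} over any $\Gamma$. It has $A=\Gamma\times W$, $B=K=\Gamma\times K_*$ and $L=\Gamma\times L_*$, and its boundary is evaluation. An algebra for it is an object with a fibrewise operation extending maps along $K_*\subseteq L_*$.

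\begin{lemma}\label{lem:fill}
There is a universal acyclic inclusion $K_*\subseteq L_*$ over some $W$ with the following property. Every sharp map $X\to\Gamma$ that admits an algebra structure for the filling constructor is a fibration.
\end{lemma}
\begin{proof}
Fix a set of generating acyclic cofibrations $j:I\to J$. Let $\mathcal K_j$ be the full subcategory of the arrow category of $\M/J$ on the universal acyclic inclusions over $J$. Weak equivalences form an accessible, accessibly embedded subcategory of the arrow category of $\M$~\cite[Corollary A.2.6.6]{HTT}, and so do monomorphisms. Such subcategories are closed under small intersections and under inverse images along accessible functors~\cite[Chapter 2]{AR}. By Lemma~\ref{lem:sharp}(5), $\mathcal K_j$ is therefore accessible and accessibly embedded.

Regard $j$ as an arrow over $J$. It is presentable, so there is a set $S_j$ of objects of $\mathcal K_j$ such that every map from $j$ to an object of $\mathcal K_j$ factors through a member of $S_j$. Take $W$, $K_*$ and $L_*$ to be the coproducts of $J$, $Y$ and $Z$ respectively, over all $j$ and all $(Y\to Z)\in S_j$.

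Now consider a lifting problem of $j$ against $X\to\Gamma$, viewed as a map $I\to X_J$ over $J$. Factor $X_J\to J$ as an acyclic cofibration $X_J\to X'$ followed by a fibration. By Lemma~\ref{lem:sharp}(2), $X_J\to X'$ lies in $\mathcal K_j$. The map $I\to X'$ extends to a section $J\to X'$, and the resulting map of arrows factors as
\[ (I\to J)\longrightarrow(Y\to Z)\longrightarrow(X_J\to X') \]
with $(Y\to Z)\in S_j$. The filling operation extends $Y\to X_J$ to a map $Z\to X_J$ over $J$. The composite $J\to Z\to X_J$ solves the lifting problem.
\end{proof}

\subsection{Construction of the Inductive Types}

Fix $W,K_*,L_*$ as in the lemma. Let $\lambda$ be an infinite cardinal bounding their sizes and that of the category of representables. Fix also a regular cardinal $\theta>\lambda$.

\begin{theorem}\label{thm:hit}
Let $\kappa$ be inaccessible with $\lambda<\kappa\le\theta$. Every sharp $\kappa$-small signature over $\Gamma$ has an algebra $H$ with the following properties.
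\begin{enumerate}
\item The map $H\to\Gamma$ is a $\kappa$-small fibration.
\item The algebra $H$ does not depend on $\kappa$, and commutes with base change up to canonical isomorphism.
\item If a homomorphism $p:E\to H$ is a fibration and $\Gamma'\subseteq\Gamma$, then every homomorphic section of $p$ over $\Gamma'$ extends to a homomorphic section over $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Number the constructors $1,\dots,n$, and give the filling constructor the number $0$. The boundaries of the others do not refer to it. We build $H$ as the union of a chain of \emph{states}. A state is an object $X$ over $\Gamma$ with subobjects $D_k\subseteq P_kX$ and partial operations $c_k:D_k\times_{A_k}L_k\to X$, for $0\le k\le n$. It is \emph{$k$-total} if $D_k=P_kX$. We start with $X$ and all $D_k$ empty, and take unions at limit stages.

\emph{Steps.} A \emph{$k$-step} is applied only to a state that is $j$-total for all $j<k$. It replaces $X$ by the pushout $X'$ of
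\begin{equation}\label{eq:step}
X\xleftarrow{\ (c_k,\,\partial_X)\ }(D_k\times_{A_k}L_k)\cup(P_kX\times_{A_k}K_k)\hookrightarrow P_kX\times_{A_k}L_k.
\end{equation}
The new $D_k$ is $P_kX\subseteq P_kX'$, the new $c_k$ is the map into the pushout, and the other $D_j$ are unchanged. Thus $D_k$ is always the union of the $P_kY$, over the earlier stages $Y$ to which a $k$-step was applied. On $P_kY\times_{A_k}K_k$ the operation $c_k$ is $\partial_Y$. By naturality of boundaries and induction on $k$, two things follow. A state that is $j$-total for all $j<k$ is an algebra for the constructors $1,\dots,k-1$, and its $c_k$ agrees with $\partial_X$ on $D_k\times_{A_k}K_k$. So \eqref{eq:step} is well defined. A $k$-step does not change a $k$-total state.

\emph{Runs.} Let $\rho_{-1}$ do nothing. Let $\rho_k$ consist of $\theta$ rounds, each being $\rho_{k-1}$ followed by a $k$-step. We claim that $\rho_k$ takes a $\kappa$-small state to a $\kappa$-small state that is $j$-total for all $j\le k$.

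We argue by induction on $k$. The claim for $k-1$ shows that the $k$-steps are permitted. Dependent products, pushouts and unions commute with pullback, and smallness and totality can be tested over representables. So we may assume that $\Gamma$ is representable. Choose a regular $\mu$ with $\lambda<\mu<\kappa$ and $|B_j|<\mu$ for all $j$. Then each $P_j$ preserves unions of $\mu$-chains. Since $\kappa$ is inaccessible, the state after $\mu$ rounds has size less than $\kappa$. Each round contains a $j$-step for every $j\le k$, so this state is $j$-total for all such $j$. The remaining rounds do nothing, which proves the claim.

Let $H$ be the result of $\rho_n$. It is a $\kappa$-small algebra, and (2) is immediate from the construction.

\emph{Fibrancy.} We show that at every stage $X\to\Gamma$ is sharp, as is $D_k\to A_k$ for $k\ge1$. The initial and limit stages are covered by Lemma~\ref{lem:sharp}(1). At a $0$-step, $X\to X'$ is a universal acyclic inclusion over $\Gamma$ by Lemma~\ref{lem:sharp}(4), so $X'$ is sharp.

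At a $k$-step with $k\ge1$, the object $X$ is sharp and $0$-total, so it is a fibration by Lemma~\ref{lem:fill}. By Lemma~\ref{lem:sharp}(3), $P_kX\to A_k$ is a fibration, so the new $D_k$ is sharp. The products of $D_k$ or $P_kX$ with $K_k$ or $L_k$ are sharp over $A_k$, and hence over $\Gamma$. The middle object of~\eqref{eq:step} is a pushout of three of these along monomorphisms. So all of~\eqref{eq:step} is sharp, and $X'$ is sharp. Finally $H$ is sharp and $0$-total, which proves (1).

\emph{Elimination.} Let $s'$ be the given section over $\Gamma'$. On each stage $X\subseteq H$ we construct a section $s:X\to E$ of $p$ that agrees with $s'$ over $\Gamma'$ and satisfies
\begin{equation}\label{eq:hom}
s(c_k(a,f,l))=c_k^E(a,s\circ f,l)\qquad\text{for }k\ge1,\ (a,f)\in D_k.
\end{equation}
At limits take unions. At a $0$-step, $X\cup X'_{\Gamma'}\to X'$ is an acyclic cofibration by Lemma~\ref{lem:sharp}(4), and we lift it against $p$.

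At a $k$-step with $k\ge1$, define $s$ on $P_kX\times_{A_k}L_k$ by~\eqref{eq:hom}. This agrees with the old $s$ on $D_k\times_{A_k}L_k$ by hypothesis. It agrees on $P_kX\times_{A_k}K_k$ because $s$ is a homomorphism for the earlier constructors, and so commutes with the boundary. The extension is a section and agrees with $s'$, because $p$ and $s'$ are homomorphisms. The union of these maps proves (3).
\end{proof}

\section{Categorical Semantics}\label{sec:sem}

\subsection{Models}

\begin{definition}\label{def:hit}
The \emph{higher inductive types} of \nhott{} are the types $H$, possibly with parameters, given by a finite list of constructors of the following form. A constructor takes non-recursive arguments $a$ and finitely many recursive arguments $f:B(a)\to H$, whose domains do not mention $H$. It returns either a point of $H$ or a path between two \emph{endpoint terms}. These are generated by
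\[ t::=f(b)\mid c(a',\lambda y.\,t,\dots,\lambda y.\,t), \]
where $c$ is an earlier point constructor, and $b,a'$ are terms that do not mention $H$ or the recursive arguments. As in~\cite{HoTT}, the computation rules are judgemental for points and propositional for paths.
\end{definition}

This covers the empty type, sums, $\mathbb N$, W-types, the circle, pushouts, sequential colimits, hub-and-spoke truncations, and the localisations of~\cite{RSS}. It includes every inductive type used in~\cite{RFL}.

A CwB is a category with families with an endofunctor $N$ on contexts and natural maps $\eta:\id\to N$ and $\varepsilon:N\to\id$ satisfying $\eta\varepsilon=\id$. In addition, $N$ acts on types and terms, commutes strictly with substitution, and preserves the terminal object and context extension up to the canonical isomorphisms. In~\cite{RFL}, $\natural A$ is interpreted as $(NA)[\eta]$, and marking the free variables of an expression is interpreted as substitution along $\varepsilon\eta$.

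\begin{definition}\label{def:model}
A \emph{model of \nhott{}} is a CwB whose presheaf of types is the union of subpresheaves $\Ty_0\subseteq\Ty_1\subseteq\cdots$, with:
\begin{enumerate}
\item unit, $\Sigma$, $\Pi$, identity and higher inductive types, strictly stable under substitution and preserving each $\Ty_i$;
\item univalent universes $\mathcal U_i\in\Ty_{i+1}$, whose terms are in natural bijection with $\Ty_i$;
\item the property that $N$ preserves each $\Ty_i$.
\end{enumerate}
\end{definition}

Our results concern these algebraic models. The passage from raw syntax is the soundness theorem of~\cite{RFL}, which we do not repeat. It is written out there for $\Pi$ and $\natural$; marking interacts with the other type formers only through their stability under substitution.

\subsection{Construction of the Model}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\M$ and $N$ from Theorem~\ref{thm:strict}.

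\emph{Types.} Choose a sufficiently large inaccessible $\kappa_0>\lambda$, and a universe $\widetilde U_0\to U_0$ for it from Theorem~\ref{thm:shulman}. Given $U_i$, choose an inaccessible $\kappa_{i+1}>\kappa_i,|U_i|$ and a universe $U'$ for it. Factor a classifying map $U_i\to U'$ as a monomorphism $U_i\to U_{i+1}$ followed by an acyclic fibration, and pull the universal family back to $U_{i+1}$. This preserves fibrancy and univalence. It also preserves realignment: realign into $U'$, then lift against the acyclic fibration. Fix a regular $\theta$ above all the $\kappa_i$.

Contexts are the objects of $\M$. Put $\Ty_i(\Gamma)=\M(\Gamma,U_i)$. The terms of a type are its lifts to $\widetilde U_i$, and substitution is composition. Context extension is a chosen pullback of $\bigcup_i\widetilde U_i\to\bigcup_iU_i$. This is a category with families. Classifying $U_i\to1$ in $U_{i+1}$ gives the univalent universe $\mathcal U_i$.

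We repeatedly use the following consequence of realignment, proved by induction on $i$.
\begin{quote}
$(*)$ Let $G_0\subseteq G_1\subseteq\cdots$, and let $X_i\to G_i$ be $\kappa_i$-small fibrations, each the pullback of the next. Then there are pullback squares from $X_i\to G_i$ to $\widetilde U_i\to U_i$ that commute strictly with the inclusions.
\end{quote}

\emph{The modality.} By Lemma~\ref{lem:idem}, $(*)$ applies to $N\widetilde U_i\to NU_i$. It gives compatible maps $n_i:NU_i\to U_i$ and $\tilde n_i:N\widetilde U_i\to\widetilde U_i$. Send a type $A:\Gamma\to U_i$ to $n_i\circ N(A)$, and a term $a:\Gamma\to\widetilde U_i$ to $\tilde n_i\circ N(a)$. These operations are independent of $i$ and preserve levels. They commute strictly with substitution because $N$ is a functor. The terminal object and context extension are preserved because $N$ preserves limits. So we have a CwB.

\emph{Formation and introduction.} The premises of any rule, at level $i$, are a finite list of types and terms. By local cartesian closure they are represented by an object $G_i$. For example, $G_i=\sum_{A:U_i}U_i^{(\widetilde U_i)_A}$ for $\Pi$-formation. The maps $G_i\to G_{i+1}$ are monomorphisms. To obtain a strictly stable and cumulative operation, it suffices to interpret the rule compatibly over the $G_i$.

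Unit, $\Sigma$, $\Pi$ and identity types are given by identity maps, composition, dependent product and the fibrewise path object $X^{\Delta^1}\to X\times_\Gamma X$. These are $\kappa_i$-small fibrations and commute with pullback, so $(*)$ applies. Their introduction rules, and the eliminators of $\Sigma$ and $\Pi$, are canonical maps that commute with pullback.

A higher inductive type determines a signature over the object $G_i$ of its parameters. For each constructor, $A$ is the context of its non-recursive arguments, and $B$ is the coproduct in $\M/A$ of the domains of its recursive arguments. The boundary is given by the endpoint terms, which can be evaluated naturally in any algebra. This signature is $\kappa_i$-small, and is sharp by Lemma~\ref{lem:sharp}(1). By Theorem~\ref{thm:hit}(1) and (2), $(*)$ applies to the resulting algebras, and their operations interpret the constructors.

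\emph{Elimination.} The map $X\to X^{\Delta^1}$ is a universal acyclic inclusion over $\Gamma$. By Lemma~\ref{lem:sharp}(4), a lift interpreting path induction over $G_i$ extends to one over $G_{i+1}$.

A motive for a higher inductive type $H$ is a fibration $E\to H$. Following~\cite{LS}, we first let the methods for path constructors take values in the \emph{dependent identity type}
\[ E^{\Delta^1}\longrightarrow H^{\Delta^1}\times_{H\times_\Gamma H}(E\times_\Gamma E). \]
This is a small fibration, and $(*)$ makes it a type former. A list of methods is then exactly an algebra structure on $E$ for which $E\to H$ is a homomorphism. Theorem~\ref{thm:hit}(3) provides the eliminator over each $G_{i+1}$, extending the one over $G_i$, with strict computation rules.

Over a constant path, the dependent identity type is canonically isomorphic to the identity type of the fibre. By path induction, its fibre over $(q,u,v)$ is thus equivalent to $q_*u=v$. For a section $s$, the equivalence sends $s\circ q$ to $\mathsf{apd}_s(q)$ up to a path, again by path induction. This derives the rules in the form of~\cite{HoTT}.
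\end{proof}

\begin{example}
Let $C$ be the category generated by $s:0\to1$ and $r:1\to0$ with $rs=\id$. It has a natural idempotent with components $\id$ and $sr$, so no strictification is needed. We obtain a model in retractive simplicial sets, where maps preserve the section on the nose. This is the external model in parametrised pointed spaces conjectured in~\cite{RFL}.
\end{example}

\subsection{Interpretation in the Topos}

By right properness, $\M/\Gamma$ presents $\E_{/\Gamma}$. As usual, $\Sigma$, $\Pi$ and identity types present dependent sums, dependent products and diagonals, and $\mathsf{isEquiv}(f)$ has a term exactly when $f$ is an equivalence. The type $\natural A$ presents $\Gamma\times_{\natural\Gamma}\natural(\Gamma.A)$.

The inductive types also have their expected meaning. For a non-recursive constructor we have $P_kX=A_k$, so its cells are attached only once, while all $0$-steps are weak equivalences. Thus the empty type, pushouts and coequalisers present the corresponding colimits. For $\mathbb N$, factor the map of numerals $\coprod_n1\to\mathbb N$ as an acyclic cofibration followed by a fibration $E\to\mathbb N$. Lifting makes $E$ an algebra over $\mathbb N$. A homomorphic section then exhibits the map of numerals as a retract of the acyclic cofibration. So $\mathbb N$ presents $\coprod_n1$, and sequential colimits are correct as well.

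The axioms quantify only over \emph{dull} data, that is, over variables of a type $\natural Q$. Call a context $X$ \emph{fixed} if $e_X=\id$. The fixed contexts present exactly the objects of $\B$. Over them, marking has no effect and $X.\natural A\cong N(X.A)$.

\begin{lemma}\label{lem:dull}
Let $Q$ be a closed type and $F$ a family over it. Then $\prod_{q:\natural Q}F(q_\natural)$ has a term if and only if $F(q)$ has a term for every fixed $X$ and every term $q$ of $Q$ over $X$.
\end{lemma}
\begin{proof}
The context $q:\natural Q$ is $NQ$, which is fixed, and $q_\natural$ is $\varepsilon_Q$. Conversely, a map $q:X\to Q$ from a fixed context satisfies $q=qe_X=e_Qq$, so factors through $\varepsilon_Q$.
\end{proof}

We say that an axiom \emph{holds in $(\E,\B)$} if it has a term at each universe level for every choice of the cardinals $\kappa_i$. When the axiom mentions $\sph$, we take $\kappa_0$ large enough for $\sph$ to be a type. As $\kappa_0$ can be arbitrarily large, any given data in $\E$ may be assumed small.

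\part{Axioms}

\section{Stability}\label{sec:stab}

The functor $\natural:\E\to\B$ is a cartesian fibration. Its fibre over $X$ is the full subcategory $\R_X\subseteq\E_{/X}$ of maps inverted by $\natural$, and the cartesian lift of $Y\to X$ at $E\in\R_X$ is $Y\times_XE\to E$. Since $\natural$ preserves limits and colimits, $\R_X$ is closed in $\E_{/X}$ under limits and weakly contractible colimits. It is pointed, because
\[ \Map_{/X}(X,E)\simeq\Map_{/X}(X,\natural E)\simeq1. \]
Over a fixed context $X$, the reduced types present the objects of $\R_X$, and the modal types present those of $\B_{/X}$.

Axiom~S states that $E\vee F\to E\times F$ is an equivalence for all dull reduced types $E$ and $F$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The wedge is the coproduct in $\R_X$. So by Lemma~\ref{lem:dull}, Axiom~S holds exactly when every $\R_X$ is semiadditive. Stable $\infty$-categories are semiadditive.

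Conversely, suppose that $\R_X$ is semiadditive. As observed in~\cite[Section 4]{RFL}, descent shows that $\Sigma\Omega E\to E$ is the pullback of $E\vee E\to E\times E$ along the diagonal. It is therefore an equivalence, and $\Omega:\R_X\to\R_X$ is fully faithful. Semiadditivity makes each $E$ a commutative monoid object. Since $E$ is a suspension, the Eckmann--Hilton argument gives its identity map an additive inverse. So $E$ is a group object of the $\infty$-topos $\E_{/X}$, and $E\simeq\Omega BE$. The delooping $BE$ is a geometric realisation of powers of $E$, so lies in $\R_X$. Hence $\Omega$ is an equivalence, and $\R_X$ is stable~\cite[Corollary 1.4.2.27]{HA}.
\end{proof}

\begin{corollary}\label{cor:loci}
The bireflective pairs that satisfy Axiom~S and have $\B\simeq\Spc$, the $\infty$-category of spaces, are exactly the $\infty$-toposes $\int_{X\in\Spc}\Fun(X,\mathcal A)$ with $\mathcal A$ presentable and stable.
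\end{corollary}
\begin{proof}
Each of these is an $\infty$-topos by~\cite{Hoy}. The zero families form a bireflective subcategory, with $\R_X=\Fun(X,\mathcal A)$ stable.

Conversely, $\R_1$ is stable, and it is presentable as the fibre of a right adjoint over the terminal object. By descent and left exactness of $\natural$, the functor $X\mapsto\R_X$ takes colimits to limits. So it is $\Fun(-,\R_1)$.
\end{proof}

\section{Relating Synthetic and Analytic Spectra}\label{sec:norm}

Assume Axiom~S, and fix $\sph\in\R_1$. The type theory defines
\[ \Omega^\infty_\sph E=\natural(\sph\to E),\qquad (RE)_n=\Omega^\infty_\sph\Sigma^nE,\qquad LJ=\operatorname{colim}_n\Omega^n(J_n\wedge\sph). \]
Here $E$ is reduced, and $J$ is a sequence of pointed modal types with pointed equivalences $J_n\simeq\Omega J_{n+1}$. In~\cite[Section 5]{RFL} it is shown that $L$ is left adjoint to $R$. Axiom~N states that the counit $LRE\to E$ and the unit $J\to RLJ$ are equivalences for all dull $E$ and $J$.

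Over a fixed context $X$, the operation $\Omega^\infty_\sph$ presents a left exact functor $\R_X\to\B_{/X}$. For $Y\in\B_{/X}$ it satisfies
\begin{equation}\label{eq:omega}
\Map_{/X}(Y,\Omega^\infty_\sph E)\simeq\Map_{/X}(Y\times\sph,E)\simeq\Map_{\R_Y}(Y\times\sph,\,Y\times_XE).
\end{equation}
A left exact functor from a stable $\infty$-category to $\B_{/X}$ has an essentially unique left exact lift to the stabilisation $\Sp(\B_{/X})$~\cite[Corollary 1.4.2.23]{HA}. Write $R_X:\R_X\to\Sp(\B_{/X})$ for the lift of $\Omega^\infty_\sph$.

\begin{lemma}\label{lem:N}
Axiom~N holds if and only if every $R_X$ is an equivalence.
\end{lemma}
\begin{proof}
The stabilisation is the limit of the tower of loop functors on $(\B_{/X})_*$~\cite[Proposition 1.4.2.24]{HA}. An object of this limit is a sequence $J$ as above. A morphism is a sequence of pointed maps with a pointed homotopy for each square; there are no further coherences, since the tower is indexed by a free category. These are the sequential spectra and morphisms of the type theory. The formula for $R$ defines a left exact functor into the limit with zeroth component $\Omega^\infty_\sph$, so it presents $R_X$.

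The internal adjunction is interpreted as the composite
\[ \Map(LJ,E)\simeq\lim_n\Map(\Omega^n(J_n\wedge\sph),E)\simeq\lim_n\Map_*(J_n,\Omega^\infty_\sph\Sigma^nE)\simeq\Map(J,R_XE), \]
which is natural in $E$. So $L$ presents the left adjoint of $R_X$, with its unit and counit. Now apply Lemma~\ref{lem:dull}.
\end{proof}

The \emph{tangent $\infty$-topos} $T\B$ consists of the \emph{excisive} functors from finite pointed spaces to $\B$, those sending pushouts to pullbacks. It is an $\infty$-topos~\cite[Remark 6.1.1.11]{HA}. Because the point is a zero object, evaluation there is both left and right adjoint to the inclusion of constant functors, and this makes $\B$ bireflective. The fibre over $X$ consists of the reduced excisive functors to $\B_{/X}$. It is thus $\Sp(\B_{/X})$, with $\Omega^\infty$ given by evaluation at $S^0$. The \emph{sphere spectrum} is $\Sigma^\infty_+1\in\Sp(\B)$.

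\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Suppose that $\E=T\B$ and $\sph=\Sigma^\infty_+1$. The fibres are stable, so Axiom~S holds. Pullback to $\B_{/Y}$ commutes with $\Sigma^\infty_+$, since its right adjoint commutes with $\Omega^\infty$. Hence $Y\times\sph$ is the sphere spectrum of $\B_{/Y}$, and the last term of~\eqref{eq:omega} is $\Map_{/X}(Y,E(S^0))$. So $\Omega^\infty_\sph$ is the usual $\Omega^\infty$. By uniqueness of lifts $R_X$ is equivalent to the identity, and Axiom~N holds.

Conversely, suppose that both axioms hold. For a finite pointed space $K$, let $\sph^K$ be the pointed cotensor in $\R_1$. Using the internal hom $[-,-]$ of $\E$, define
\[ \Phi(E)(K)=\natural[\sph^K,E]. \]
The functor $K\mapsto\sph^K$ sends pushouts to pullbacks in $\R_1$. By stability these are pushouts in $\R_1$, and hence in $\E$. So $\Phi(E)$ is excisive. Its value at the point is $\natural E$, and therefore $\Phi:\E\to T\B$ is a functor over $\B$. It is left exact.

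If $X\in\B$ and $F\in\R_1$, then $X\to[F,X]$ is an equivalence, since for every $Z$
\[ \Map(Z\times F,X)\simeq\Map(\natural Z\times\natural F,X)\simeq\Map(Z,X). \]
Thus $\Phi(X)$ is constant at $X$. Together with left exactness, this shows that $\Phi$ preserves the cartesian arrows $Y\times_XE\to E$.

For $E\in\R_X$, the exponential of $E$ by $X\times\sph$ in $\E_{/X}$ is $X\times_{[\sph,X]}[\sph,E]\simeq[\sph,E]$. Hence $\Phi(E)(S^0)\simeq\Omega^\infty_\sph E$, naturally in $E$. The restriction of $\Phi$ to $\R_X$ is therefore a left exact lift of $\Omega^\infty_\sph$. So it is $R_X$, which is an equivalence by Lemma~\ref{lem:N}. A fibrewise equivalence of cartesian fibrations that preserves cartesian arrows is an equivalence~\cite[Corollary 2.4.4.4]{HTT}, so $\Phi$ is one. Finally, for $E\in\R_1$,
\[ \Map(\Phi\sph,\Phi E)\simeq\Map(\sph,E)\simeq\Map(1,\Phi(E)(S^0))\simeq\Map(\Sigma^\infty_+1,\Phi E) \]
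naturally in $E$. Hence $\Phi\sph\simeq\Sigma^\infty_+1$.
\end{proof}

\begin{corollary}
Parametrised spectra give a model of \nhott{} with Axioms S and N, so this theory is consistent. Axiom~S does not follow from \nhott{}. Neither half of Axiom~N follows from Axiom~S and the other half.
\end{corollary}
\begin{proof}
Parametrised spectra form the topos $T\Spc$, whose initial object has no global point. In parametrised pointed spaces, $\R_1=\Spc_*$ is not stable.

In the toposes of Corollary~\ref{cor:loci}, $R_X$ is given pointwise by the mapping spectrum out of $\sph\in\mathcal A$. For $\mathcal A=\Sp\times\Sp$ and $\sph=(\Sigma^\infty_+1,0)$, this is the first projection. Its unit is invertible and its counit is not. For rational spectra and $\sph=H\mathbb Q$, it is the inclusion into spectra. Its counit is invertible and its unit is not.
\end{proof}

\section{Future Work}

We have not treated higher inductive-inductive types, or constructors whose endpoints use path concatenation or eliminators. Such endpoints are not strictly natural in algebras, so they fall outside Theorem~\ref{thm:hit}, as they do outside~\cite{LS}. Canonicity and normalisation for the rules of $\natural$, conjectured in~\cite{RFL}, are not addressed by our construction.

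The main remaining semantic problem is the smash product of~\cite{Ril}. By Theorem~\ref{thm:B}, any of our models of both axioms carries an external smash product at the $\infty$-categorical level. Interpreting the linear rules would require a presentation on which this product is strictly compatible with the natural idempotent and with the universes.

\end{document}
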